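\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Spec}{{\rm Spec}\,}
\newcommand{\Proj}{{\rm Proj}\,}
\newcommand{\DR}{{\rm DR}}

\begin{document}
\title[Weyl groups of canonical singularities]
{Weyl groups and modular Galois covers for arbitrary canonical singularities}
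\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a projective variety with canonical singularities and
$\pi:X\rightarrow Y$ a $\QQ$-factorial terminalization. We attach to $\pi$ a
finite Weyl group $W$, generated by reflections in exceptional divisors. We
show that $W$ acts on the reduced Kuranishi space of $X$, and that the fibers
of $Def(X)\rightarrow Def(Y)$ are its orbits. If $X$ is smooth, then $W$ acts
on $Def(X)$ itself, reduced or not, and we compute the quotient of $W$ which
acts faithfully.

For an irreducible holomorphic symplectic manifold $X$ this is a theorem of
Markman. We need no hypothesis on the canonical class. In particular, we obtain
the Galois group of every projective birational contraction of a Calabi-Yau
manifold of any dimension. In contrast to the symplectic case, isolated
singularities may contribute to $W$ in dimension three, and the image of
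$Def(X)$ need not be normal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $Y$ be a complex projective variety of dimension $n$ with canonical
singularities. A {\em terminalization} of $Y$ is a projective birational
morphism $\pi:X\rightarrow Y$, such that $X$ is $\QQ$-factorial and terminal
and $K_X=\pi^*K_Y$. Terminalizations always exist (\cite{BCHM}, Corollary
1.4.3). The smooth ones are the projective crepant resolutions. Since $Y$ has
rational singularities, $\pi$ extends to a morphism of the semi-universal
families, lying over a map of Kuranishi spaces
\[
f \ : \ Def(X) \ \longrightarrow \ Def(Y)
\]
(\cite{KM92}, Proposition 11.4). We regard Kuranishi spaces as germs.

Let $B$ be a codimension $2$ component of the singular locus of $Y$. At a
general point of $B$ the singularity is transversally of type $ADE$, and
monodromy acts on its Dynkin diagram. Write $W_B$ for the Weyl group of the
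diagram folded by this action. Our starting point is the following theorem.

\begin{thm}
\label{thm-markman}
(\cite{Na01}, Theorem 2.2, and \cite{Ma}, Lemma 1.2 and Theorem 1.4)
If $X$ is an irreducible holomorphic symplectic manifold, then $Def(X)$ and
$Def(Y)$ are smooth, and $f$ is a branched Galois cover with group
$\prod_BW_B$.
\end{thm}

Namikawa proved the analogue for Poisson deformations of conical affine
symplectic varieties \cite{Na10}. Lehn, Mongardi, and Pacienza proved it for
locally trivial deformations of projective primitive symplectic varieties with
terminal singularities (\cite{LMP}, Theorem 3.7). In these cases the Galois
property comes from a period map. Markman also used periods to show, under an
additional assumption, that $f$ is Galois over the normalization of its image
for Calabi-Yau threefolds with a curve of $ADE$ singularities (\cite{Ma},
section 6).

We treat every $Y$ and every terminalization. Periods are then unavailable, and
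the group is no longer determined by the singularities in codimension $2$. It
is generated by the following divisors.

\begin{defi}
\label{def-root}
A $\pi$-exceptional prime divisor $D$ is a {\em root}, if there exist an affine
open subset $U\subset Y$ meeting $\pi(D)$, and a formal deformation of
$\pi^{-1}(U)$ over $\CC[[t]]$, to which no positive multiple of $D$ extends as
an effective Cartier divisor.
\end{defi}

All terminalizations of $Y$ are isomorphic in codimension one. They thus share
their exceptional divisors and the space $N:=N^1(X/Y)_\RR$. An {\em extremal
contraction of $D$} is a birational contraction $\rho:X'\rightarrow\bar{X}$
over $Y$ of relative Picard number one, where $X'$ is a terminalization and $D$
is the exceptional divisor of $\rho$. Every exceptional prime divisor admits
one.

\begin{prop}
\label{prop-cartan}
\begin{enumerate}
\item
\label{item-ell}
Every extremal contraction of a root $D$ maps $D$ onto a subvariety of
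codimension $2$. The class $\ell_D\in N^*$ of the general fiber of $D$ does not
depend on the contraction.
\item
\label{item-finite-type}
The matrix $\left(-\ell_D(E)\right)$, indexed by the roots, is a Cartan matrix
of finite type. Hence the reflections
\[
s_D(L) \ := \ L+\ell_D(L)D
\]
generate a finite Weyl group $W\subset GL(N)$. Roots with different images in
$Y$ are orthogonal, so $W$ is a product indexed by these images.
\item
\label{item-codim-2}
Every exceptional prime divisor, whose image $B\subset Y$ has codimension $2$,
is a root. The factor of $W$ indexed by such a $B$ is $W_B$.
\end{enumerate}
\end{prop}

If $X$ is smooth, set $S:=Def(X)$, with its possibly non-reduced structure.
Otherwise, set $S:=Def(X)_{red}$. Our main result is:

\begin{thm}
\label{thm-main}
\begin{enumerate}
\item
\label{item-action}
The map $f$ is finite. The group $W$ acts on $S$, and the restriction of $f$ to
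$S$ is $W$-invariant.
\item
\label{item-orbits}
The non-empty fibers of $f$ are the $W$-orbits. Thus $S/W$ maps
homeomorphically onto the image of $f$, and is the normalization of the image
whenever $S$ is normal.
\item
\label{item-G}
Assume that $X$ is smooth, or that $S$ is irreducible. Then the image $G$ of
$W$ in $\Aut(S)$ is the Weyl group of the Dynkin sub-diagram formed by those
roots $D$, for which $s_D$ acts non-trivially.
\end{enumerate}
\end{thm}

For crepant resolutions both $W$ and $G$ can be read off from the exceptional
divisors, without reference to deformations. Note that $\omega_Y$ is then
invertible.

\begin{thm}
\label{thm-genus}
Assume that $X$ is smooth. Let $D$ be an exceptional prime divisor, $Z$ its
image under an extremal contraction of $D$, and $\hat{Z}$ a resolution of $Z$.
\begin{enumerate}
\item
\label{item-root-criterion}
$D$ is a root, if and only if $\dim Z=n-2$ and the general fiber of
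$\hat{Z}\rightarrow\pi(D)$ carries a non-zero holomorphic form of top degree.
\item
\label{item-effective-criterion}
If $D$ is a root, then $s_D$ acts non-trivially on $Def(X)$, if and only if
$H^0(\hat{Z},\omega_{\hat{Z}}\otimes\omega_Y^{-1})\neq 0$.
\end{enumerate}
\end{thm}

Together with the Bogomolov-Tian-Todorov Theorem this yields:

\begin{cor}
\label{cor-CY}
Let $X$ be a projective $n$-fold, smooth with trivial canonical bundle, and
$\pi:X\rightarrow Y$ a birational morphism onto a normal projective variety.
Then $Def(X)$ is a branched Galois cover of the normalization of its image in
$Def(Y)$. The Galois group is a Weyl group. Its simple roots are the
exceptional divisors with $\dim Z=n-2$ and $p_g(\hat{Z})>0$.
\end{cor}

Two features of Theorem \ref{thm-markman} fail already for Calabi-Yau
threefolds. The group $G$ may be non-trivial although $Y$ is smooth in
codimension $2$ (section \ref{sec-isolated}), and $S/W\rightarrow Def(Y)$ need
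not be an embedding (section \ref{sec-non-normal}). Two questions remain open,
both for singular $X$ only. We do not know whether $W$ acts on the non-reduced
structure of $Def(X)$, and we do not determine the kernel of the action when
$S$ is reducible.

For surfaces the above results are due to Brieskorn, Artin, and Burns and Wahl
\cite{Br,Ar74,BW}. Koll\'ar and Mori studied flops in families and the map $f$
for threefolds (\cite{KM92}, sections 11 and 12). Reflections in ruled surfaces
on smooth threefolds with unobstructed deformations were studied by Wilson,
Szendr\H{o}i, and Lutz \cite{Wi,Sz,Lu24,Lu26}. In that setting the
non-vanishing condition of Theorem \ref{thm-genus} and the uniqueness of
$\ell_D$ appear in \cite{Lu26}, where the reflections are used to describe
cones of divisors. We take from \cite{Wi,Ma} the idea of realizing a reflection
by a flop of the total space of a deformation. The comparison of a minimal
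model program on a total space with one on the special fiber is in the spirit
of \cite{KM92,dFH}.

Sections \ref{sec-flops} and \ref{sec-roots} construct $W$ and its action on
one-parameter deformations, locally over $Y$. Section \ref{sec-unobstructed}
shows that a crepant resolution of an affine variety is unobstructed. This
allows us to pass from one-parameter families to non-reduced bases in section
\ref{sec-galois}, where the two theorems are proven. Section
\ref{sec-examples} contains examples.

\section{Flops in formal families}
\label{sec-flops}
Unless Kuranishi spaces are involved, we assume only that $Y$ is
quasi-projective, so that our statements apply to open subsets of $Y$. An open
subset is {\em big}, if its complement has codimension at least $2$.

\subsection{The movable cone}
\label{sec-movable}
Let $C\subset N$ be the closed movable cone. Every divisor is big over $Y$ and
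$K_X$ is numerically trivial over $Y$, so \cite{BCHM} gives the following
picture. There are finitely many terminalizations, and they are connected by
flops. Their nef cones are rational polyhedral, and their union is $C$. A
rational class $M$, nef on $X'$, defines a contraction $X'\rightarrow Y_M$ over
$Y$, whose target depends only on $M$. A facet of a nef cone defines an
extremal contraction, which is divisorial precisely when the facet lies in the
boundary of $C$.

A curve contracted by an extremal contraction of $D$ defines a linear form
$\ell$ on $N$. We call $\ell$, taken up to positive multiples, a {\em wall of
$D$}. It is negative on $D$ and non-negative on every other prime divisor. The
walls correspond to the facets of $C$, and $C$ is defined by the inequalities
$\ell\geq0$. By the Negativity Lemma,
\begin{equation}
\label{eq-negativity}
C \mbox{ contains no non-zero effective exceptional divisor.}
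\end{equation}
In particular, every exceptional prime divisor has a wall.

Let $\rho:X'\rightarrow\bar{X}$ be an extremal contraction of $D$, whose image
$Z:=\rho(D)$ has codimension $2$. Near a general point of $Z$ the morphism
$\rho$ is the minimal resolution of a transversal $ADE$ singularity \cite{Re}.
Monodromy is transitive on the nodes of its diagram, as $D$ is irreducible.
Hence the type is $A_1$ or $A_2$, the general fiber $\ell$ of $D\rightarrow Z$
is a reduced conic, and $D\cdot\ell=-2$. Call an affine open subset
$\bar{V}\subset\bar{X}$ meeting $Z$ {\em good}, if $V:=\rho^{-1}(\bar{V})$ and
$Z\cap\bar{V}$ are smooth, $\omega_V$ is trivial, and $D\cap V$ is a flat
family of reduced conics over $Z\cap \bar{V}$. All sufficiently small affine
neighborhoods of the generic point of $Z$ are good.

\begin{lem}
\label{lem-vanishing}
Assume that $Y$ is affine. Let $\rho:X'\rightarrow Y'$ be a contraction over
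$Y$ of a terminalization, and $D$ a prime divisor, such that $-D$ is
$\rho$-nef and $\rho(D)$ has codimension $\geq3$. If $mD$ is Cartier, $m>0$,
then $mD$ extends to every formal deformation of $X'$.
\end{lem}

\begin{proof}
Both $X'$ and $Y'$ have rational singularities. By Kawamata-Viehweg vanishing,
$R\rho_*\omega_{X'}(-mD)$ is a subsheaf $F$ of $\omega_{Y'}$. The quotient $Q$
is supported on $\rho(D)$. Duality gives
\[
R^1\rho_*\OO(mD) \ = \ {\mathcal E}xt^1(F,\omega_{Y'}) \ = \
{\mathcal E}xt^2(Q,\omega_{Y'}) \ = \ 0.
\]
As $\rho_*\OO(mD)=\OO_{Y'}$, we get $H^1(X',\OO(mD))=0$. The line bundle
$\OO(mD)$ deforms, since $H^2(\OO_{X'})=0$, and so its sections deform as well.
\end{proof}

\subsection{Models}
\label{sec-models}
Assume that $Y$ is affine, and set $P:=\CC[[t_1,\dots,t_d]]$. Let $\{X_k\}$ be
a formal deformation of $X$ over $P$. The higher cohomology of $\OO_X$
vanishes. Hence $R:=\varprojlim H^0(\OO_{X_k})$ is flat over $P$, the closed
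fiber of $\Y:=\Spec R$ is $Y$, and line bundles on $X$ extend uniquely.
Grothendieck's Existence Theorem produces a projective birational morphism
$\X\rightarrow\Y$ of normal schemes. A {\em model of $\Y$} is a projective
birational $\Y$-scheme, flat over $P$, whose closed fiber is a terminalization
of $Y$. We do not distinguish a model from its formal completion.

Every closed point of $\X$ lies in $X$. A closed subset of codimension $c$ thus
meets $X$ in a non-empty set of codimension at most $c$. Restriction identifies
$\Pic(\X)$ with $\Pic(X)$, $\Pic(\Y)$ with $\Pic(Y)$, and the ample cone of
$\X$ over $\Y$ with that of $X$ over $Y$.

The ring $R$ is a quotient of a power series ring over a polynomial ring, so it
is excellent \cite{Va} and has a dualizing complex. For klt pairs projective
and birational over such a ring, the minimal model program with scaling exists
and terminates, and adjoint rings are finitely generated (\cite{LM}, Theorems A
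and B). We also use inversion of adjunction for plt pairs and the normality of
their reduced boundary (\cite{KM98}, 5.48--5.51). The proofs given there need
only log resolutions and relative Kawamata-Viehweg vanishing, and these are
available over $R$ \cite{Mu}.

\begin{lem}
\label{lem-closed-fiber}
\begin{enumerate}
\item
\label{item-factorial}
$K_\Y$ is $\QQ$-Cartier. Every model is $\QQ$-factorial and crepant over $\Y$.
\item
\label{item-normal-fiber}
$\Y$ is klt. Let $\Z\rightarrow\Y$ be projective, birational, and crepant, with
$\Z$ normal. Then $\Z$ is flat over $P$, and its closed fiber is a normal
variety, birational and crepant over $Y$.
\item
\label{item-small}
Any two models are isomorphic in codimension one.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{item-factorial})
Let $j:X_{reg}\rightarrow X$ be the inclusion. $X$ is Cohen-Macaulay and smooth
in codimension $2$, so $R^1j_*\OO=0$. A reflexive sheaf $F$ of rank one on $\X$
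is invertible along $X_{reg}$, where $\X$ is regular. Choose $r>0$, such that
the restriction of $F^{\otimes r}$ to $X_{reg}$ extends to a line bundle on
$X$. Its local generators lift, by the above vanishing, so the sheaves
$j_*j^*(F^{\otimes r}|_{X_k})$ form a compatible system of line bundles. The
Existence Theorem gives a line bundle $L$ on $\X$ and a homomorphism
$F^{\otimes r}\rightarrow L$. The latter is an isomorphism along $X_{reg}$,
hence on a big open subset. Thus $\X$ is $\QQ$-factorial. Now $K_\X$ restricts
to $\pi^*K_Y$, so it is $\QQ$-linearly equivalent to a pull-back from $\Y$.
Pushing forward we get the remaining assertions.

\ref{item-normal-fiber})
We use induction on $d$. Let $\Y_1$ and $\Z_1$ be the subschemes $t_1=0$. Then
$\Y_1$ is klt, so $(\Y,\Y_1)$ is plt, by inversion of adjunction. The pair
$(\Z,\Z_1)$ is its crepant pull-back. An exceptional component of $\Z_1$ would
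have discrepancy $\leq-1$, so $\Z_1$ is the strict transform of $\Y_1$. The
pair $(\Z,\Z_1)$ is plt, hence $\Z_1$ is normal. It is crepant over $\Y_1$, by
adjunction for Cartier divisors. The induction hypothesis applies to $\Z_1$,
and flatness of $\Z$ follows since $t_1$ is not a zero divisor.

\ref{item-small})
A divisor of one model, which is exceptional over another model $\X$, has
discrepancy zero. Extract it, and no other divisor, by a projective morphism
$\Z\rightarrow\X$, running a minimal model program as in \cite{BCHM}, Corollary
1.4.3. By part \ref{item-normal-fiber}, the closed fiber of $\Z$ is normal,
birational, and crepant over the $\QQ$-factorial terminal variety $X$. It is
thus equal to $X$. Then $\Z=\X$, a contradiction.
\end{proof}

Given two models, define $\tau(\X_2,\X_1)\in GL(N)$ by extending a line bundle
to $\X_1$, taking its strict transform on $\X_2$, and restricting to the closed
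fiber. These maps compose in the obvious way. Two models with the same closed
fiber and with $\tau=1$ are equal, as they share an ample divisor. We say that
an exceptional prime divisor $D$ {\em persists} in $\X$, if a positive multiple
of $D$ extends to an effective Cartier divisor on $\X$.

A nef line bundle on $X$ has no higher cohomology, so its sections extend to
$\X$. Every extremal contraction $\rho:X\rightarrow\bar{X}$ over $Y$ thus
extends to a contraction $\tilde{\rho}:\X\rightarrow\bar{\X}$, where $\bar{\X}$
is flat over $P$ with closed fiber $\bar{X}$. These are all the extremal
contractions of $\X$ over $\Y$. If $\tilde{\rho}$ is small, its flop is
$\X^+:=\Proj\bigoplus_m\tilde{\rho}_*\OO(-mH)$, with $H$ ample on $\X$.

\begin{lem}
\label{lem-wall-crossing}
\begin{enumerate}
\item
\label{item-flop-flop}
If $\rho$ is small, then so is $\tilde{\rho}$. The flop $\X^+$ is a model, whose
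closed fiber is the flop of $X$, and $\tau(\X^+,\X)=1$. The two models agree
along a big open subset of both closed fibers.
\item
\label{item-divisorial}
If $\rho$ contracts $D$, then $\tilde{\rho}$ is divisorial, if and only if $D$
persists. In that case $\tilde{\rho}$ contracts a unique prime divisor $\D$,
which restricts to a positive multiple of $D$. All other prime divisors of $\X$
are non-negative on the curves contracted by $\rho$.
\item
\label{item-reflection}
If $\rho$ contracts $D$ and $D$ does not persist, then $\rho(D)$ has
codimension $2$, and $\X^+$ is a model with closed fiber $X$. The map
$\tau(\X^+,\X)$ is $L\mapsto L+(L\cdot\ell)D$, where $\ell$ is the general
fiber of $D$.
\item
\label{item-connected}
Any two models are connected by flops as in parts \ref{item-flop-flop} and
\ref{item-reflection}.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $\tilde{\rho}$ is an isomorphism near every point at which $\rho$ is.
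If $\tilde{\rho}$ is small, then the closed fiber $X^+$ of $\X^+$ is normal and
crepant over $\bar{X}$, by Lemma \ref{lem-closed-fiber}.

\ref{item-flop-flop})
The exceptional locus of $\tilde{\rho}$ meets $X$ in codimension $\geq 2$, so
$\tilde\rho$ is small. $\bar{X}$ is terminal, hence $X^+\rightarrow\bar{X}$ is
small too. The strict transform of $-H$ is relatively ample on $X^+$, and all
assertions follow.

\ref{item-divisorial})
An exceptional prime divisor $\D$ of $\tilde{\rho}$ is $\QQ$-Cartier and meets
$X$ along $D$, so $D$ persists. Conversely, the image of an extension of $mD$
meets $\bar{X}$ in codimension $\geq2$, so the extension is exceptional. A
prime divisor which is negative on the contracted curves is
$\tilde{\rho}$-anti-ample. It thus contains the exceptional locus, and equals
$\D$.

\ref{item-reflection})
The codimension is $2$, by Lemma \ref{lem-vanishing}. The morphism
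$X^+\rightarrow\bar{X}$ is not an isomorphism, since
$\X^+\rightarrow\bar{\X}$ is not. $\bar{X}$ is $\QQ$-factorial, so this
morphism has an anti-ample effective exceptional divisor. The only crepant
exceptional divisor over $\bar{X}$ is $D$. Hence both $X^+$ and $X$ are equal
to $\Proj\bigoplus_m\rho_*\OO(-mD)$.

The map $\tau$ fixes the hyperplane $\ell^\perp$ of classes pulled back from
$\bar{X}$. The two models agree along $X\setminus D$, so $\tau(D)=cD$. We have
$c<0$, since $\tau$ reverses ampleness over $\bar{X}$. To compute $c$, restrict
the formal deformation to a good open set $\bar{V}$. This is a flat base change
of $\bar{\X}$, so it preserves smallness and commutes with the flop. Both
models are now regular. Thus $\tau$ is induced by an automorphism of $\Pic(V)$,
and preserves a lattice in the line $N^1(V/\bar{V})_\RR$. We get $c=-1$.

\ref{item-connected})
Let $H$ be the strict transform on $\X_1$ of an effective ample divisor of
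$\X_2$. Run the minimal model program with scaling for the klt pair
$(\X_1,\epsilon H)$ over $\Y$. Every step is a flop, since $H$ is movable, and
leads to a model, by the previous parts. The last model admits a small morphism
to $\X_2$, which is an isomorphism as $\X_2$ is $\QQ$-factorial.
\end{proof}

By part \ref{item-flop-flop}, a model $\X$ determines, for each terminalization
$X'$, a unique model $\X'$ with closed fiber $X'$ and $\tau(\X',\X)=1$. We call
it the {\em transfer} of $\X$ to $X'$. The same divisors persist in $\X$ and
$\X'$. Part \ref{item-divisorial} and flat base change show that persistence of
$D$ is also unaffected by restriction to an affine open subset of $Y$ meeting
$\pi(D)$, or to a good open subset of $\bar{X}$.

\section{The root system of a terminalization}
\label{sec-roots}
\subsection{The Cartan matrix}
\begin{lem}
\label{lem-center}
Let $D$ be a root and $M\in C$ a rational class, on which a wall of $D$
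vanishes. Assume that $M-\epsilon D$ belongs to $C$, for some $\epsilon>0$.
\begin{enumerate}
\item
The image $T$ of $D$ in $Y_M$ has codimension $2$.
\item
Let $\ell$ be a wall of a divisor $E$, such that $\ell(M)=0$ and the image of
$E$ in $Y_M$ contains $T$. Then this image is $T$. The wall $\ell$ is the class
of any component, contained in $E$, of the $ADE$ fiber over a general point of
$T$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\ell$ be a wall of a divisor $E$ with $\ell(M)=0$. The facet
$C\cap\ell^\perp$ is a union of facets of nef cones, one of which contains $M$.
Hence $\ell$ comes from an extremal contraction of $E$ over $Y_M$. In
particular, $E$ and $D$ are exceptional over $Y_M$.

For small $\epsilon$, the classes $M$ and $M-\epsilon D$ are nef on a common
terminalization $X'$. On $X'$ the divisor $-D$ is nef over $Y_M$. If $T$ had
codimension $\geq3$, then transfer to $X'$ and Lemma \ref{lem-vanishing} would
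show that $D$ is not a root. This proves the first part, and shows that the
image of $E$ in the second part is $T$.

All terminalizations dominating $Y_M$ coincide, near a general point of $T$,
with the minimal resolution. Curves in the ray $\ell$ cover $E$, so one of them
is a component of the fiber over such a point. The components lying in $E$ are
permuted transitively by monodromy, and so they have the same class.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-cartan}, parts \ref{item-ell} and
\ref{item-finite-type}]
\ref{item-ell})
The codimension is $2$, by Lemma \ref{lem-vanishing}. Since $\ell_D(D)=-2$, it
remains to show that $D$ has only one wall. For $M_1$ in the interior of $C$,
let $t(M_1)$ be the minimum of $\ell(M_1)/|\ell(D)|$ over the walls $\ell$ of
$D$. Each of these walls is the only one to attain the minimum near a general
point of its facet. If there were two walls, we would find a rational $M_1$ at
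which two distinct walls attain the minimum. Both vanish on
$M:=M_1+t(M_1)D\in C$. This contradicts Lemma \ref{lem-center}, with $E=D$.

\ref{item-finite-type})
The curve $\ell_D$ lies in the smooth locus of $X'$. The entries of the matrix
are thus integers, equal to $2$ on the diagonal and non-positive elsewhere.

Let $D$ and $E$ be roots with $\ell_E(D)=0$. We claim that $\ell_D(E)=0$.
Choose a rational $M_1$ in the relative interior of the facet
$C\cap\ell_E^\perp$, and set $M:=M_1+\frac{1}{2}\ell_D(M_1)D$. Then
$\ell_D(M_1)>0$, the class $M$ belongs to $C$, and $\ell_D(M)=\ell_E(M)=0$.
Suppose that $\ell_D(E)>0$. By Lemma \ref{lem-center}, the image of $E$ in
$Y_M$ contains $T$, and $\ell_D$ and $\ell_E$ are positive multiples of the
classes of two adjacent components of an $ADE$ fiber. But then $\ell_E(D)>0$.
The claim follows, and we have a generalized Cartan matrix.

Suppose that one of its indecomposable blocks is not of finite type. By
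\cite{Kac}, Theorem 4.3, there is a positive combination $F$ of the roots in
the block, such that $\ell_D(F)\geq0$ for all $D$ in the block. Any other wall
is non-negative on each component of $F$. Hence $F\in C$, contrary to
(\ref{eq-negativity}). The matrix is thus of finite type. It is in particular
invertible, so $N$ is the direct sum of the span of the roots and a subspace
fixed by all $s_D$, and $W$ is the Weyl group of the matrix.

Finally, $\ell_D(E)\neq0$ implies $\pi(D)\subset\pi(E)$. Equality follows from
the claim.
\end{proof}

Part \ref{item-codim-2} is proven at the end of section \ref{sec-genus}, and is
not used before. If $U\subset Y$ is open, then the roots of
$\pi^{-1}(U)\rightarrow U$ are the roots of $\pi$ whose image meets $U$. The
Weyl group over $U$ is thus a direct factor of $W$, and we let $W$ act on
objects over $U$ through this factor.

\subsection{The action on one-parameter deformations}
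Let $Y$ be affine, $P=\CC[[t]]$, and $\Y$ as in section \ref{sec-models}. Let
$\M$ be the set of models of $\Y$ with closed fiber $X$. For a root $D$ and
$\X\in\M$, set $s_D\X:=\X$, if $D$ persists in $\X$. Otherwise, let $s_D\X$ be
the unique element of $\M$ with $\tau(s_D\X,\X)=s_D$. It is obtained by a
transfer, the flop of Lemma \ref{lem-wall-crossing} part \ref{item-reflection},
and a transfer back to $X$.

\begin{prop}
\label{prop-arcs}
These operations define a transitive action of $W$ on $\M$. The stabilizers are
generated by reflections.
\end{prop}

\begin{proof}
Any two elements of $\M$ are related by a sequence of the operations $s_D$, by
Lemma \ref{lem-wall-crossing} part \ref{item-connected}. All the maps $\tau$
thus belong to $W$.

Fix $\X\in\M$. Let $\Delta$ be the set of classes $\beta=\tau^{-1}(D)$, where
$\tau=\tau(\X_1,\X)$, $\X_1\in\M$, and $D$ is a root which persists in $\X_1$.
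Set $\ell_\beta:=\ell_D\circ\tau$. Then $\beta$ belongs to the root system of
$W$, with coroot $-\ell_\beta$ and reflection $\tau^{-1}s_D\tau$. Let $W_\X$ be
the group generated by these reflections. By Lemma \ref{lem-wall-crossing} part
\ref{item-divisorial}, $\beta$ is a positive multiple of the class of a prime
divisor of $\X$, and $\ell_\beta$ is non-negative on all other prime divisors.
Hence $\ell_\beta(\beta')\geq0$ for distinct $\beta,\beta'\in\Delta$, and every
$\ell_\beta$ is positive on the interior of the movable cone of $\X$. The
elements of $\Delta$ thus lie in an open half space and have pairwise
non-positive inner products, so they form a basis of simple roots for $W_\X$.
The interior of the movable cone of $\X$ lies in the open $W_\X$-chamber
$\{\ell_\beta>0, \ \beta\in\Delta\}$.

Apply successively operations $s_1,\dots,s_m$ to $\X$, and let $\tau_k$ compare
the $k$-th model with $\X$. If the $k$-th divisor does not persist, then
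$\tau_k=s_k\tau_{k-1}$. If it does, then
\[
\tau_k \ = \ \tau_{k-1} \ = \ s_k\tau_{k-1}(\tau_{k-1}^{-1}s_k\tau_{k-1})
\ \in \ s_k\tau_{k-1}W_\X.
\]
Thus $\tau_m\in wW_\X$, where $w:=s_m\cdots s_1$. Furthermore, $\tau_m^{-1}$
maps the ample cone of $X$ into the above chamber. At most one element of the
coset $wW_\X$ has this property. Hence $\tau_m$, and so also the $m$-th model,
depends only on $w$. The model is $\X$, if and only if $w\in W_\X$.
\end{proof}

\section{Local unobstructedness of crepant resolutions}
\label{sec-unobstructed}
For isolated threefold singularities the following result goes back to Gross
\cite{Gr}; see also \cite{FL}. Step 2 below is an instance of the principle
that cohomology annihilates obstructions \cite{Man}.

\begin{prop}
\label{prop-unobstructed}
If $Y$ is affine and $X$ is smooth, then the deformations of $X$ are
unobstructed.
\end{prop}

\begin{proof}
Let $A'\rightarrow A$ be a surjection of local Artin algebras with
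one-dimensional kernel $\CC\epsilon$, and $o\in H^2(X,T_X)$ the obstruction to
lifting a deformation $X_A$. The class $o$ is a section of $R^2\pi_*T_X$, so we
may shrink $Y$ and choose a volume form $\Omega$ on $X$. It identifies $T_X$
with $\Omega^{n-1}_X$. We argue by induction on $n$, the case $n\leq2$ being
clear.

\underline{Step 1:} (The support of $o$ is finite).
Let $h$ be a non-constant function on $Y$, and lift it to $X_A$. For all but
finitely many $c\in\CC$, the level set $X_c:=\{h=c\}$ is a disjoint union of
crepant resolutions of affine varieties, and the level set of the lift is a
deformation of $X_c$. The image of $o$ in $H^2(X_c,T_X|_{X_c})$ is also the
image of the obstruction class of this deformation, and vanishes by induction.
So $o$ is divisible by $h-c$ in the finite $\OO(Y)$-module $M:=H^2(X,T_X)$. Let
$M'$ be the submodule generated by $o$. With finitely many exceptions, $h-c$ is
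not a zero divisor on $M/M'$. Then $M'=(h-c)M'$, and $h$ omits the value $c$ on
the support of $o$. Every function thus takes finitely many values on this
support.

\underline{Step 2:}
We pass to the analytic topology. As $H^q(X,\omega_X)=0$ for $q>0$, there is a
natural map
\[
\iota \ : \ H^2(X,\Omega_X^{n-1}) \ \cong \ \HH^{n+1}(X,\Omega_X^{\geq n-1})
\ \longrightarrow \ H^{n+1}(X,\CC).
\]
We show that $\iota(o)=0$. Represent $X_A$ by a Maurer-Cartan form
$\phi\in A^{0,1}(T_X)\otimes{\mathfrak m}_A$, and denote contraction with
$\phi$ by $i_\phi$. The form $\Omega$ lifts to $X_A$, since $H^1(\OO_X)=0$. The
lift is a closed $A$-valued form $e^{i_\phi}(g\Omega)$, with $g$ a smooth
function. Choose arbitrary lifts $\phi'$ and $g'$ to $A'$. Then
$d\left(e^{i_{\phi'}}(g'\Omega)\right)=\epsilon\beta$, with $\beta$ exact. Up to
sign conventions, Cartan's formulas give
\[
e^{-i_{\phi'}}\circ d\circ e^{i_{\phi'}} \ = \
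d+[\partial,i_{\phi'}]+i_{\bar{\partial}\phi'+\frac{1}{2}[\phi',\phi']}.
\]
Hence $\beta$ has components of types $(n,1)$ and $(n-1,2)$ only, and the
second represents $\pm o$. So $\iota(o)=\pm[\beta]=0$.

\underline{Step 3:} ($\iota$ is injective on classes of finite support).
Embed $Y$ in an affine space. Regard $\omega_X$ as a filtered right
$\D$-module, with $F_{-n-1}=0$ and $F_{-n}=\omega_X$, so that
$F_{-p}\DR(\omega_X)=\Omega_X^{\geq p}[n]$. Saito's Decomposition Theorem gives
an isomorphism
\[
\pi_+(\omega_X,F) \ \cong \ \bigoplus_i(M^i,F)[-i]
\]
in the filtered derived category, where each $M^i$ is a direct sum of Hodge
modules with strict support (\cite{Sa}, Th\'eor\`eme 5.3.1). The filtered de
Rham functor commutes with direct images. Thus $F_{-n-1}M^i=0$, and
$F_{-n}M^i=R^i\pi_*\omega_X$ vanishes for $i\neq0$. For $i\neq0$ the complex
$F_{1-n}\DR(M^i)$ is therefore the single coherent sheaf $F_{1-n}M^i$ in degree
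$0$. For $i=0$ it has two coherent terms, in degrees $-1$ and $0$. We get
$R^2\pi_*\Omega_X^{n-1}\cong F_{1-n}M^1$, and $\iota$ is the natural map from
$H^0(F_{1-n}M^1)$ to the direct summand $\HH^0(\DR(M^1))$ of $H^{n+1}(X,\CC)$.

A module with strict support of positive dimension has no non-zero section with
finite support. The summand of $M^1$ supported at a point $y$ is the direct
image of a filtered vector space $H_y$. Its piece $F_{-n}$ vanishes, so its
piece $F_{1-n}$ is $F_{1-n}H_y$. This injects into its de Rham cohomology
$H_y$. The three steps give $o=0$.
\end{proof}

\section{Galois groups}
\label{sec-galois}
Throughout, $A$ is a local Artin $\CC$-algebra. A deformation $X_A$ of $X$ has
a {\em blow-down} $Y_A:=(Y,\pi_*\OO_{X_A})$, which is a deformation of $Y$. The
sheaf $\OO_{X_A}$ is a subsheaf of the constant sheaf given by the generic
stalk of $\OO_{Y_A}$. Two deformations with the same blow-down are called
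{\em equal}, if these subsheaves are equal, that is, if they are isomorphic
over $Y_A$.

If $j$ is the inclusion of a big open subset, then
$\OO_{X_A}=j_*j^*\OO_{X_A}$, by normality and induction on the length of $A$. A
deformation of a big open subset thus extends to $X$ in at most one way, and
the existence of an extension is a local question. Likewise, equality may be
tested at the generic points of the exceptional divisors.

\subsection{Reflections over Artin rings}
Fix a root $D$, an extremal contraction $\rho:X'\rightarrow\bar{X}$ of $D$, and
a good open set $\bar{V}$ lying over the set $U$ of Definition \ref{def-root}.
Then $V\rightarrow\bar{V}$ has a one-parameter deformation $\V_0$ in which $D$
does not persist.

\begin{lem}
\label{lem-local-reflection}
One can assign to each deformation $V_A$ of $V$ a deformation $sV_A$ with the
same blow-down $\bar{V}_A$, compatibly with base change and with shrinking
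$\bar{V}$. On one-parameter deformations $s$ is the operation $s_D$ of
Proposition \ref{prop-arcs}.
\end{lem}

\begin{proof}
We have $H^2(V,T_V)=0$. A formal deformation of $V$ over a quotient of a power
series ring thus lifts to that ring. Glue $V_A$ and $\V_0$ along $V$ to a
deformation over $A\times_\CC\CC[[t]]$, and lift it. This exhibits $V_A$ as the
pull-back of a model $\V$ over a power series ring $P$, in which $D$ does not
persist. Define $sV_A$ as the pull-back of the flop $\V^+$.

We check that the result is independent of $\V$. Let $P\rightarrow P_1$ be a
local homomorphism of power series rings, such that $D$ does not persist in the
pull-back $\V_1$ of $\V$. We claim that $\V^+$ pulls back to $\V_1^+$. Its
pull-back is a model, hence small over $\bar{\V}_1$, by Lemma
\ref{lem-closed-fiber}. An ample divisor on $\V$ and its strict transform on
$\V^+$ agree over the locus in $\bar{\V}$ where the fibers of $\V$ are finite.
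This locus commutes with base change, and its inverse image in $\V_1$ is big.
So the strict transform of an ample divisor of $\V_1$ is anti-ample on the
pull-back of $\V^+$, and the claim follows.

Consider now two choices, over $P_1\rightarrow A$ and $P_2\rightarrow A$. By
the claim, we may add variables to make both maps surjective. The two families
glue over $P_1\times_AP_2$, and the result lifts to a power series ring $P$. By
the claim again, the flop over $P$ pulls back to both flops. Hence $sV_A$ is
well defined. The two compatibilities are now clear.

Finally, given a one-parameter deformation $\V_1$, glue it to $\V_0$ and lift
to $P$ as above. The pull-back of $\V^+$ is $s\V_1$. If $D$ does not persist in
$\V_1$, it is the flop, by the claim. If $D$ persists, then $\V_1$ admits no
flop, so it is the only model of its blow-down, and $s\V_1=\V_1$.
\end{proof}

\begin{lem}
\label{lem-valuative}
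Let $P$ be a reduced complete local noetherian $\CC$-algebra with residue field
$\CC$.
\begin{enumerate}
\item
A formal deformation over $P$ of a big open subset of $X$ extends to $X$, if
its pull-back by every local homomorphism $P\rightarrow\CC[[t]]$ does.
\item
Two formal deformations of $X$ over $P$ with the same blow-down are equal, if
all such pull-backs are.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F(A)$ be the set of local homomorphisms $P\rightarrow A$, for which the
pull-back has the stated property. By uniqueness of extensions and the gluing
of flat algebras, $F$ commutes with fiber products along surjections. By
\cite{Sch}, Theorem 2.11, $F$ is pro-representable. Its tangent space injects
into that of $P$, so it is represented by a quotient $P/J$. Every local
homomorphism $P\rightarrow\CC[[t]]$ kills $J$. As $P$ is reduced, $J=0$.
\end{proof}

Call $X_A$ {\em admissible} if, locally over $Y$, it is pulled back from a
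formal deformation over a ring $P$ as in Lemma \ref{lem-valuative}. When $X$ is
smooth every deformation is admissible, by Proposition \ref{prop-unobstructed}.

\begin{prop}
\label{prop-admissible}
$W$ acts on the set of admissible deformations of $X$ with a given blow-down.
The action commutes with base change and with restriction to open subsets of
$Y$, and it extends the action of Proposition \ref{prop-arcs}.
\end{prop}

\begin{proof}
We construct $s_DX_A$ in three steps.
\begin{enumerate}
\item[(a)]
Restrict $X_A$ to the big open subset common to $X$ and $X'$, and extend it to
a deformation $X'_A$ of $X'$. Let $V_A$ be the restriction of $X'_A$ to $V$.
\item[(b)]
Glue $sV_A$ to the restriction of $X'_A$ to $X'\setminus D$. This is possible,
since both agree with $\bar{V}_A$ on $V\setminus D$. We get a deformation of a
big open subset of $X'$, mapping to $Y_A$.
\item[(c)]
Restrict it to a big open subset of $X$, and extend it to $X$.
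\end{enumerate}
We must show that the extensions in (a) and (c) exist. The question is local
over $Y$, we are free to shrink $\bar{V}$, and all steps commute with base
change. We may thus assume that $Y$ is affine and that the base is a reduced
ring $P$. Lemma \ref{lem-valuative}, applied first to (a) and then to (c),
reduces us to $P=\CC[[t]]$. There (a) is the transfer, and the extension in (c)
is the model $s_D\X$, by Lemma \ref{lem-local-reflection}.

The resulting deformation is admissible, by construction. Its blow-down maps to
$Y_A$, and this map of flat deformations is an isomorphism. The relations of
$W$ hold for one-parameter deformations, by Proposition \ref{prop-arcs}. They
thus hold for admissible ones, by the second part of Lemma \ref{lem-valuative}.
For the same reason $s_D$ does not depend on the choice of $\rho$.
\end{proof}

\subsection{The action on the Kuranishi space}
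\label{sec-kuranishi}
Let $Y$ be projective. By GAGA, its infinitesimal deformations and those of $X$
are algebraic. Fix an affine open subset $U\subset Y$, which meets the image of
every exceptional prime divisor. The Weyl group over $U$ is $W$, and two
deformations of $X$ with the same blow-down are equal, once they are equal over
$U$.

\begin{proof}[Proof of Theorem \ref{thm-main}, parts \ref{item-action} and
\ref{item-orbits}]
\underline{Step 1:} (Constant families).
Over an affine open subset of $Y$, every divisor persists in the constant
one-parameter deformation of $X$. By Proposition \ref{prop-arcs}, it is the
only one-parameter deformation of $X$ with the constant blow-down. In
particular, for a vector field $\theta$ on $Y$, the automorphism
$\exp(t\theta)$ lifts to it. So vector fields lift from $Y$ to $X$.

\underline{Step 2:} (The formal action).
Let $\R(A)$ be the set of pairs consisting of a map
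$\phi:\Spec A\rightarrow Def(Y)$ and a deformation of $X$, whose blow-down is
the pull-back by $\phi$ of the semi-universal family. This is the analogue of
the functor of \cite{Ar74}. It commutes with fiber products along surjections.
The forgetful map from $\R$ to the deformation functor of $X$ is smooth, by
versality of $Def(Y)$. It is bijective on tangent spaces: a first order
deformation of $X$ determines $\phi$, and determines the identification of its
blow-down up to a vector field on $Y$, which lifts by Step 1. Hence $\R$ is
pro-represented by a hull of the deformation functor of $X$. The morphism of
semi-universal families gives a map of hulls from the completion of $Def(X)$ to
$\R$, which is therefore an isomorphism.

The family over each Artin subscheme of $S$ is admissible. Each $w\in W$ thus
defines a map from the completion $\hat{S}$ to $\R$, by Proposition
\ref{prop-admissible}. It factors through $\hat{S}$, since $\hat{S}$ is either
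$\R$ or its reduction. We get an action of $W$ on $\hat{S}$ over $Def(Y)$.

\underline{Step 3:} (Finiteness and convergence).
By Steps 1 and 2, every formal arc in the central fiber of $f$ is constant.
Hence $f$ is finite. Let $\OO_S$ and $\OO$ be the local rings of $S$ and
$Def(Y)$. In terms of a presentation of the finite $\OO$-module $\OO_S$, an
action of $W$ by $\OO$-algebra automorphisms is a solution of finitely many
polynomial equations over $\OO$. Artin approximation \cite{Ar68} yields such an
action, which agrees with the formal one to any prescribed order. The reduced
ring $(\hat{\OO}_S)_{red}$ has only finitely many $\hat{\OO}$-automorphisms,
being a finite $\hat{\OO}$-algebra. If the order is large, the two actions thus
agree on $\hat{S}_{red}$, as well as on the tangent space $T_0S$. They have the
same kernel, because an automorphism of finite order which is trivial on $T_0S$
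is trivial.

\underline{Step 4:} (The fibers).
A formal arc in $S\times_{Def(Y)}S$ is a pair of one-parameter deformations of
$X$ with the same blow-down. By Proposition \ref{prop-arcs}, some $w\in W$ maps
the first to the second over $U$, and hence over $Y$. The germ
$S\times_{Def(Y)}S$ is thus, as a set, the union of the graphs of the elements
of $W$. So $S/W\rightarrow Def(Y)$ is finite and injective, and part
\ref{item-orbits} follows.
\end{proof}

\subsection{The kernel of the action}
\begin{lem}
\label{lem-average}
Assume that $Y$ is affine and $X$ is smooth.
\begin{enumerate}
\item
\label{item-same-stabilizer}
Every first order deformation of $X$ extends to a one-parameter deformation
with the same stabilizer in $W$.
\item
\label{item-first-order}
If $w\in W$ fixes all first order deformations, then it fixes all one-parameter
deformations.
\end{enumerate}
\end{lem}

\begin{proof}
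Set $A:=\CC[t]/(t^k)$ and $A':=\CC[t]/(t^{k+1})$, $k\geq1$. Let $X_A$ be fixed
by a subgroup $K\subset W$, and let $X_{A'}$ be a lift, which exists by
Proposition \ref{prop-unobstructed}. The lifts $wX_{A'}$, $w\in K$, glue to a
deformation over the fiber product $A''$ of $|K|$ copies of $A'$ over $A$.
Averaging the coordinates is a ring homomorphism $A''\rightarrow A'$, since
$t^{2k}=0$, and it is left inverse to the diagonal. Base change by it gives a
lift $X^*_{A'}$ of $X_A$ with the same blow-down as $X_{A'}$. An element of $K$
acts on the glued deformation by permuting the factors of $A''$. Hence it fixes
$X^*_{A'}$. Part \ref{item-same-stabilizer} follows by induction on $k$.

For part \ref{item-first-order}, let $K$ be generated by $w$, and glue
$X^*_{A'}$ to $X_{A'}$ over
\[
A'\times_AA' \ \cong \ A'\times_\CC\CC[\epsilon]/(\epsilon^2).
\]
The result is also the gluing of $X^*_{A'}$ to a first order deformation. It is
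thus fixed by $w$, and so is $X_{A'}$. We conclude again by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}, part \ref{item-G}]
Let $K$ be the kernel of $W\rightarrow G$. We first realize $K$ as the
stabilizer of a one-parameter deformation of $\pi^{-1}(U)$, with $U$ as in
section \ref{sec-kuranishi}. If $S$ is reduced and irreducible, take an arc in
$S$ which lies in the fixed locus of no element of $W\setminus K$. If $X$ is
smooth, a general vector in $T_0S$ has stabilizer $K$. Restrict it to
$\pi^{-1}(U)$ and apply Lemma \ref{lem-average}.

By Proposition \ref{prop-arcs}, the normal subgroup $K$ is generated by
reflections. It is thus the normal closure of the simple reflections which it
contains. If $s_D\in K$ and $s_E\notin K$, then $s_Ds_E$ has even order, as
$s_D$ and $s_E$ are not conjugate. Setting the simple reflections in $K$ equal
to $1$ in the Coxeter presentation of $W$ therefore leaves precisely the
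Coxeter presentation on the remaining ones.
\end{proof}

\subsection{Roots and canonical forms}
\label{sec-genus}
Assume that $X$ is smooth. Let $\rho:X'\rightarrow\bar{X}$ be an extremal
contraction of a divisor $D$, not necessarily a root, onto a subvariety $Z$ of
codimension $2$. Let $\bar{V}$ be a good open set, and put
$H_D:=H^0(\hat{Z},\omega_{\hat{Z}}\otimes\omega_Y^{-1})$.

Given $\xi\in H^1(X,T_X)$, step (a) in the proof of Proposition
\ref{prop-admissible}, which applies to any terminalization $X'$, produces a
class $\xi_V\in H^1(V,T_V)$. It is the unique class which agrees with $\xi$ on
the open subset common to $X$ and $V$, as this subset is big in $V$. Let
\[
a(\xi) \ \in \ H^1(D\cap V,\OO_D(D)) \ = \
H^0(Z\cap\bar{V},\omega_Z\otimes\omega_Y^{-1})
\]
be the image of $\xi_V$. It is the obstruction to deforming $D\cap V$ in the
direction $\xi_V$. For threefolds, compare the next lemma with \cite{Wi,Lu26}.

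\begin{lem}
\label{lem-image}
The image of $a$ is $H_D$.
\end{lem}

\begin{proof}
Choose a resolution $\hat{X}\rightarrow X'$, which is an isomorphism over $V$,
and a common resolution $p:\tilde{X}\rightarrow X$,
$q:\tilde{X}\rightarrow\hat{X}$. Choose a resolution $\tilde{D}$ of $D$ with
morphisms $\nu:\tilde{D}\rightarrow X$,
$\hat{\nu}:\tilde{D}\rightarrow\hat{X}$, and $g:\tilde{D}\rightarrow\hat{Z}$.
After shrinking $\bar{V}$ we may assume that, over $\bar{V}$, we have
$\hat{Z}=Z$ and $\tilde{D}$ is the normalization of $D$. We use pull-back and
proper push-forward in the Hodge cohomology of smooth varieties, twisted by
$\omega_Y^{-1}$. Both commute with restriction to open subsets of the target.

On $X$ and on $V$ we have $T=\Omega^{n-1}\otimes\omega_Y^{-1}$. The homomorphism
from $T_V$ to $\OO_D(D)=\omega_D\otimes\omega_Y^{-1}$ is the restriction of
forms, so $a(\xi)=g_*\hat{\nu}^*\xi_V$. By uniqueness, $\xi_V$ is the
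restriction of $q_*p^*\xi$. Hence $a(\xi)$ is the restriction of
$g_*\hat{\nu}^*q_*p^*\xi\in H_D$.

Conversely, given $\eta\in H_D$, set $\xi:=\nu_*g^*\eta$. Then
$\xi_V=\hat{\nu}_*g^*\eta$, again by uniqueness. On the affine variety
$\bar{V}$, extend $\eta$ to a K\"ahler differential $\tilde{\eta}$ of degree
$n-2$. The projection formula gives $\xi_V=[D]\cup\rho^*\tilde{\eta}$, and then
$a(\xi)=(D\cdot\ell)\eta=-2\eta$, up to a non-zero normalizing constant.
\end{proof}

\begin{lem}
\label{lem-fixed}
\begin{enumerate}
\item
\label{item-persist}
If $Y$ is affine and $D$ persists in a one-parameter deformation extending
$\xi$, then $a(\xi)=0$.
\item
\label{item-fixed}
If $D$ is a root, then $s_D$ fixes the first order deformation $\xi$, if and
only if $a(\xi)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{item-persist})
Let $\sigma$ be the canonical section of $\OO_V(D)$. The higher cohomology of
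$\OO_V$ vanishes, so this line bundle deforms uniquely, and $a(\xi)$ is
identified with the obstruction in $H^1(\OO_V(D))$ to extending $\sigma$. Some
power $\sigma^m$ extends, so $m\sigma^{m-1}a(\xi)$ vanishes in
$H^1(\OO_V(mD))$. Multiplication by $\sigma^{m-1}$ is injective on $H^1$, since
the sheaves $\OO_D(kD)$, $k>0$, are negative on the components of the conics
and have no sections.

\ref{item-fixed})
Suppose that $s_D$ fixes $\xi$. Restrict to an affine open subset of $Y$
meeting $\pi(D)$. By Lemma \ref{lem-average}, $\xi$ extends to a one-parameter
deformation fixed by $s_D$. The divisor $D$ persists in it, so $a(\xi)=0$.

Suppose that $a(\xi)=0$, so that the pair $(V,D\cap V)$ deforms to first order.
$V$ is unobstructed, and $H^1(T_V)\rightarrow H^1(\OO_{D\cap V}(D))$ is
surjective, by Lemma \ref{lem-image} applied to $V\rightarrow\bar{V}$. At each
order we can thus correct the lift of $V$, so that the divisor lifts too. We
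obtain a one-parameter deformation extending $\xi_V$, in which $D$ persists. So
$s$ fixes $\xi_V$, by Lemma \ref{lem-local-reflection}, and $s_D$ fixes $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-genus}]
\ref{item-root-criterion})
We may assume that $\dim Z=n-2$, by Proposition \ref{prop-cartan} part
\ref{item-ell}. The condition on the general fiber says that the direct image
of $\omega_{\hat{Z}}$ on $Y$ is non-zero, that is, $H_D\neq0$ over some affine
open subset of $Y$. If this holds, Lemma \ref{lem-image} provides a class $\xi$
over this subset with $a(\xi)\neq0$. Extend $\xi$ to a one-parameter
deformation, by Proposition \ref{prop-unobstructed}. The divisor $D$ does not
persist in it, by Lemma \ref{lem-fixed}, and so $D$ is a root.

Conversely, if $D$ is a root, then $s_D$ moves a one-parameter deformation over
some affine open subset. It moves a first order deformation over this subset,
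by Lemma \ref{lem-average}. Thus $H_D\neq0$ there, by Lemmas \ref{lem-fixed}
and \ref{lem-image}.

\ref{item-effective-criterion})
The involution $s_D$ is non-trivial on $Def(X)$, if and only if it is
non-trivial on the tangent space $H^1(X,T_X)$. Apply Lemmas \ref{lem-fixed} and
\ref{lem-image} over the whole of $Y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-cartan}, part \ref{item-codim-2}]
Replace $Y$ by a neighborhood of the generic point of $B$, over which $X$ is
smooth. The proof of Theorem \ref{thm-genus} part \ref{item-root-criterion} did
not use projectivity of $Y$. If $\pi(D)=B$, then $\hat{Z}\rightarrow B$ is
generically finite, so $D$ is a root. The curve $\ell_D$ is a connected
component of the part of the $ADE$ fiber formed by the components lying in $D$.
It is a single rational curve, except for the middle orbit of a folded diagram
$A_{2k}$, where it is the sum of the two adjacent curves. These divisors and
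curves are simple roots and coroots for the Weyl group of the folded diagram
(\cite{Ma}, sections 3 and 4).
\end{proof}

\section{Examples}
\label{sec-examples}
\subsection{Symplectic varieties}
The following statement was expected in \cite{Ma}, section 6. For primitive
symplectic varieties it is contained in \cite{LMP,Na06}.

\begin{cor}
Let $Y$ be any projective symplectic variety and $X$ a terminalization. Then
$f:Def(X)\rightarrow Def(Y)$ is a branched Galois cover with group
$\prod_BW_B$, where $B$ runs over the codimension $2$ components of the
singular locus.
\end{cor}

\begin{proof}
We use three facts from \cite{Na06}. Both Kuranishi spaces are smooth and $f$
is a finite cover (Theorem 1). Every exceptional divisor has an image of
codimension $2$ (proof of Proposition 2), so $W=\prod_BW_B$. Finally, $\pi$ has
a deformation over a disc, which is an isomorphism for $t\neq0$ (Proposition
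1). The sheaf of relative differentials of this deformed morphism is killed by
a power of $t$. The same then holds for the associated models over affine open
subsets of $Y$, so no exceptional divisor persists in them. Every $s_D$ thus
acts non-trivially, and Theorem \ref{thm-main} applies.
\end{proof}

\subsection{A Weyl group at an isolated threefold singularity}
\label{sec-isolated}
Let $k\geq2$, and let $Y$ be a projective threefold, whose only singular point
is analytically isomorphic to
\[
x^3+y^3+z^3+w^{3k} \ = \ 0.
\]
An example in $\PP^4$ is given, for general $\lambda_i$, by
\[
u^{3k-3}(x^3+y^3+z^3)+\lambda_1x^{3k}+\lambda_2y^{3k}+\lambda_3z^{3k}
+\lambda_4w^{3k} \ = \ 0.
\]
For $k=2$ a Calabi-Yau example is the sextic
$u^3(x^3+y^3)+x^6+y^6+w^6+z^3=0$ in $\PP(1,1,1,1,2)$, where $z$ has weight $2$.

Blowing up the singular point is crepant and replaces $k$ by $k-1$. After $k$
blow-ups we get a crepant resolution $X$, with a chain $E_1,\dots,E_k$ of
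exceptional divisors. $E_k$ is a smooth cubic surface. For $j<k$, the surface
$E_j$ is ruled over the Fermat cubic curve, with fiber $\ell_j$ and negative
section $E_j\cap E_{j+1}$. The relative cone of curves is thus spanned by the
$\ell_j$ and the curves in $E_k$. Each $E_i$ restricts to $E_k$ as a multiple
of the hyperplane class. The intersection matrix of the $E_i$ with
$\ell_1,\dots,\ell_{k-1}$ and a line in $E_k$ is tridiagonal, with diagonal
$(-2,\dots,-2,-1)$ and neighboring entries $1$, so it is invertible. Hence some
combination of the $E_i$ vanishes on $\ell_j$ and is positive on the other
generators. We get an extremal contraction of $E_j$ onto the elliptic curve.

The line bundle $\omega_Y$ is trivial on this curve, which maps to a point of
$Y$. By Theorem \ref{thm-genus}, $E_1,\dots,E_{k-1}$ are roots acting
non-trivially, while the rational surface $E_k$ is not a root. The Cartan
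matrix has type $A_{k-1}$. Thus $G=W$ is the symmetric group on $k$ letters,
although the singular locus of $Y$ has no component of codimension $2$.

\subsection{A non-normal image}
\label{sec-non-normal}
Let $Y\subset\PP^4$ be the quintic
\[
u^2(x^3+y^3+z^3)+uw^4+g(x,y,z,w) \ = \ 0,
\]
with $g$ a general form of degree $5$. It has a single singular point. The
blow-up $X$ of this point is a smooth Calabi-Yau threefold, and the exceptional
divisor $D$ is a cubic cone. As $-D$ is ample over $Y$, Lemma
\ref{lem-vanishing} shows that $D$ is not a root. So $W$ is trivial and $f$ is
injective.

Set $A:=\CC[b]/(b^2)$ and let $Y_A$ be the constant deformation. In the chart
$u=1$, its equation belongs to the cube of the ideal $(x,y,z,w-b)$. Blow up
this ideal in $\PP^4_A$ and divide the equation by the cube of that of the
exceptional divisor. We get a deformation $X_A$ with blow-down $Y_A$. The
function $(w-b)/x$ is regular on $X_A$ at the generic point of $D$. It is not
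regular there on the constant deformation of $X$. So $X_A$ is a non-zero
tangent vector of the functor $\R$ of section \ref{sec-kuranishi}, and it lies
in the kernel of $df_0$. The finite injective map $f$ is thus not an embedding,
and its image is not normal. The normalization in Theorem \ref{thm-main} and
Corollary \ref{cor-CY} cannot be omitted.

\end{document}
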